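\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\pa{\partial}
\def\na{\nabla}
\def\eps{\varepsilon}
\def\div{\mathrm{div}\,}
\def\sgn{\mathrm{sgn}\,}
\def\Av{\mathrm{Av}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\title{Optimal rates for a Hele-Shaw limit without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate of the incompressible limit for the porous medium equation with a sign-changing growth term and an injection boundary condition. The density converges at the rate $\log m/m$ in $H^{-1}$, and at the rate $\sqrt{\log m/m}$ in $L^1$ when the data have bounded variation in space. Both estimates are optimal, and neither requires time regularity of the growth term. We also extend the obstacle problem characterization of the pressure, due to Guillen, Kim and Mellet, to bounded measurable growth terms, and we find the exact time scale on which it emerges at finite $m$. The main tool is an $L^1$ estimate for the equation $\pa_t\phi=a\Delta\phi$ which is independent of the coefficient $a>0$.
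\end{abstract}
\maketitle

\section{Introduction}

A density which moves by Darcy's law, under a pressure given by a power of the density, solves the porous medium equation. We consider this equation with a growth term,
\begin{equation}\label{eq:pme}
\pa_t\rho_m-\div(\rho_m\na p_m)=\lambda\rho_m,\qquad p_m=\frac m{m-1}\rho_m^{m-1},
\end{equation}
outside a compact set $K\subset\RR^n$ through whose boundary mass is injected. The coefficient $\lambda(x,t)$ is bounded and may change sign, so congested regions can recede as well as expand. The incompressible limit $m\to\infty$ leads to the Hele-Shaw problem
\begin{equation}\label{eq:hs}
\pa_t\rho_\infty=\Delta p_\infty+\lambda\rho_\infty,\qquad 0\le\rho_\infty\le1,\quad p_\infty\ge0,\quad p_\infty(1-\rho_\infty)=0 .
\end{equation}

\medskip

The study of this limit goes back to \cite{BC,CF}. Boundary injection was treated in \cite{GQ}, and tumor growth models in \cite{PQV,DP}. Our starting point is the work of Guillen, Kim and Mellet \cite{GKM}. For $\lambda$ of bounded variation in space and time, and for well-prepared initial data, they proved convergence to \eqref{eq:hs} and showed that at every time the right trace of $p_\infty$ solves an obstacle problem in the saturated set. Their argument uses compactness and gives no rate. For homogeneous Dirichlet data, convergence of the density is also known without $BV$ assumptions, by semigroup methods \cite{BI,Ig}.

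Rates have been obtained for related problems without injection. Alexander, Kim and Yao \cite{AKY} found the rate $m^{-1/24}$ in the Wasserstein distance $W_2$. David, D\k{e}biec and Perthame \cite{DDP} proved the rate $m^{-1/2}$ in $\dot H^{-1}$, with a drift and a sufficiently regular growth term. By interpolation they deduced the rate $m^{-1/4}$ in $L^{4/3}$ and $L^1$. The rate $m^{-1/2}$ was then obtained in $W_2$ by David, M\'esz\'aros and Santambrogio \cite{DMS}, and again in \cite{CGS}. For stationary states the rate is $1/m$ \cite{DMS,PS}, but both of these papers leave the optimal rate for the evolution open. To our knowledge, no general estimate better than $m^{-1/2}$ in $H^{-1}$, or $m^{-1/4}$ in $L^1$, was available.

\medskip

We prove that the optimal rate in $H^{-1}$ is
$$h_m:=\frac{\log m}{m}.$$
In $L^1$ we obtain the rate $\sqrt{h_m}$, under hypotheses weaker than those of \cite{GKM}. This square root is also optimal. When the saturated set recedes, it can leave behind about $h_m^{-1/2}$ layers, each carrying an error of mass $h_m$.

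These estimates lead to a stronger form of the main theorem of \cite{GKM}. For bounded measurable $\lambda$, the limit pressure has a right trace in $H^1$ at every time at which $\lambda$ has a right trace, and this trace solves the obstacle problem. When $\lambda$ is regular in space, the porous medium pressure itself approaches this solution on all shrinking time intervals much longer than $h_m$. No shorter scale is possible.

\medskip

The method is as follows. Apart from small errors and the growth term, the difference $r=\rho_m-\rho_\infty$ solves $\pa_tr=\Delta(a(r+\sigma))$. Here $|\sigma|\le Ch_m$, while $a>0$ obeys no useful bound. The energy method loses a square root on this equation. We use instead the classical duality method (see \cite{Vaz,PQV}), in which one solves $\pa_t\phi=a\Delta\phi$ and estimates $\iint a|\Delta\phi|^2$. Our new ingredient is that $\iint a|\Delta\phi|$ is also controlled by the $H^1$ norm of the initial datum, uniformly in $a$ (Lemma \ref{lem:key}). The error is therefore linear in $\sigma$. The argument also works with a drift, as in \cite{DDP}; see Appendix \ref{app}.

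\medskip

Section \ref{sec:main} contains the assumptions and the results. The stability estimate is proved in Section \ref{sec:stab}. Sections \ref{sec:rate}, \ref{sec:pres} and \ref{sec:opt} deal in turn with the rates, the pressure and the lower bounds.

\section{Notations and main results}\label{sec:main}

\subsection{Assumptions}
We fix $n\ge1$ and $T>0$. The set $K$ is either empty or the closure of a bounded open set with smooth boundary. We write $\Omega=\RR^n\setminus K$, $Q_T=\Omega\times(0,T)$ and $d(x)=\mathrm{dist}(x,K)$. For $m\ge2$ we consider
\begin{equation}\label{eq:1}
\begin{cases}
\pa_t\rho_m=\Delta u_m+\lambda\rho_m,\qquad u_m:=\rho_m^m&\text{in }Q_T,\\
u_m=f^{\frac m{m-1}}&\text{on }\pa K\times(0,T),\\
\rho_m(0)=\rho_m^0&\text{in }\Omega .
\end{cases}
\end{equation}
This is the problem of \cite{GKM}. We state our results for $u_m$ rather than $p_m$. The two are related by $\na u_m=\rho_m\na p_m$, and $|u_m-p_m|\le C/m$ because $u_m$ is bounded (Lemma \ref{lem:basic}).

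\begin{assumption}\label{ass}
There are constants $\Lambda\ge1$ and $R_0,d_0>0$, with $K\subset B_{R_0}$, such that:
\begin{itemize}
\item[(i)] $\lambda$ is measurable and $|\lambda|\le\Lambda$;
\item[(ii)] $f$ is $\Lambda$-Lipschitz on $\pa K\times[0,T]$ and $\Lambda^{-1}\le f\le\Lambda$;
\item[(iii)] $0\le\rho_m^0\le\Lambda^{1/m}\chi_{B_{R_0}}$, and $\rho_m^0\ge\Lambda^{-1/m}$ in $\{d<d_0\}$;
\item[(iv)] $\rho_m^0\to\rho^0$ in $L^1(\Omega)$.
\end{itemize}
\end{assumption}

These conditions follow from \cite[Assumptions 2.1 and 2.2]{GKM}. We have dropped the requirement $\lambda\in BV_{loc}$, as well as the $L^1$ bounds on $\na\rho_m^0$ and $\Delta(\rho_m^0)^m$. In particular the choice $\rho_m^0=\rho^0$ is allowed.

The solutions of \eqref{eq:1} are supported in a ball $B_{R-1}$ independent of $m$ (Lemma \ref{lem:basic}). We set $D=B_R\setminus K$. We write $\|\cdot\|_q$ for the norm of $L^q(D)$, and $\|\cdot\|_{-1}$ for the norm dual to $\|\na\cdot\|_2$ on $H^1_0(D)$. Constants are always independent of $m$.

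\subsection{Limit and rates of convergence}
A \emph{weak solution} of the limit problem is a pair $(\rho_\infty,p_\infty)\in L^\infty(Q_T)\times L^2(0,T;H^1(\Omega))$, vanishing for large $|x|$, which satisfies \eqref{eq:hs} in the sense of distributions, with $p_\infty=f$ on $\pa K$ and $\rho_\infty(0)=\rho^0$.

\begin{theorem}\label{thm:rate}
Under Assumption \ref{ass} the limit problem has exactly one weak solution, and
$$\rho_m\to\rho_\infty\ \text{ in }C([0,T];L^1(\Omega)),\qquad u_m\to p_\infty\ \text{ in }L^2(0,T;H^1(\Omega)).$$
Moreover, the following estimates hold for all $t\in[0,T]$.
\begin{itemize}
\item[(a)] If $\na\lambda\in L^1(0,T;L^q(D))$ for some $q\ge n$ with $q>2$, then
\begin{equation}\label{eq:H}
\|\rho_m(t)-\rho_\infty(t)\|_{-1}+\Big\|\int_0^t(u_m-p_\infty)\,ds\Big\|_{H^1(D)}\le C\Big(\frac{\log m}m+\|\rho_m^0-\rho^0\|_{-1}\Big).
\end{equation}
\item[(b)] If $\rho^0\in BV_{loc}(\Omega)$ and $\lambda\in L^1(0,T;BV_{loc}(\Omega))$, then
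\begin{equation}\label{eq:L}
\|\rho_m(t)-\rho_\infty(t)\|_1+\Big\|\int_0^t(u_m-p_\infty)\,ds\Big\|_1\le C\Big(\sqrt{\frac{\log m}m}+\|\rho_m^0-\rho^0\|_1\Big).
\end{equation}
\end{itemize}
The constants depend only on $n$, $K$, $T$, the constants in Assumption \ref{ass}, and the norms appearing in (a) or (b).
\end{theorem}

Part (b) applies whenever the hypotheses of \cite{GKM} hold. Part (a) asks for no regularity of the initial data. The new content of the theorem lies in these two estimates: its qualitative part is close to \cite{BI,Ig}, and the use of an energy identity to obtain strong convergence of the gradient is known, see for instance \cite{LX,Da}.

\subsection{The pressure $p_\infty(t)$}
Following \cite{GKM}, for $t\in[0,T]$ we set
$$E_t=\{v\in H^1(\Omega)\,;\ v\ge0,\ v=f(\cdot,t)\text{ on }\pa K,\ v\,(1-\rho_\infty(t))=0\text{ a.e.}\}.$$
We say that $\lambda$ has the \emph{right trace} $\lambda^+\in L^\infty(D)$ at $t_0\in[0,T)$ if
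\begin{equation}\label{eq:trace}
\lim_{\tau\to0^+}\frac1\tau\int_{t_0}^{t_0+\tau}\|\lambda(t)-\lambda^+\|_{-1}^2\,dt=0 .
\end{equation}
This holds for almost every $t_0$, with $\lambda^+=\lambda(t_0)$. It holds for every $t_0$ if $\lambda$ has right limits in $L^1_{loc}(\Omega)$, and so in particular under the $BV$ hypothesis of \cite{GKM}.

\begin{theorem}\label{thm:obs}
Let Assumption \ref{ass} hold, and let $\lambda$ have the right trace $\lambda^+$ at $t_0$. Let $p^*$ be the unique solution of the obstacle problem
\begin{equation}\label{eq:obs}
\min_{v\in E_{t_0}}\int_D\frac12|\na v|^2-\lambda^+v\,dx .
\end{equation}
Then
\begin{equation}\label{eq:ptrace}
\lim_{\tau\to0^+}\frac1\tau\int_{t_0}^{t_0+\tau}\|p_\infty(t)-p^*\|_{H^1(D)}^2\,dt=0 .
\end{equation}
Assume in addition the hypothesis of Theorem \ref{thm:rate}(a) or (b), and let $e_m$ be the right hand side of \eqref{eq:H} or \eqref{eq:L}, respectively. If $\tau_m\to0$ and $\tau_m/e_m\to\infty$, then
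\begin{equation}\label{eq:window}
\lim_{m\to\infty}\frac1{\tau_m}\int_{t_0}^{t_0+\tau_m}\|u_m(t)-p^*\|_{H^1(D)}^2\,dt=0 .
\end{equation}
\end{theorem}

This contains \cite[Theorem 2.7]{GKM}, where the trace is taken in $L^1$ and its existence comes from $BV$ estimates. A condition such as \eqref{eq:trace} is needed for \eqref{eq:ptrace}, since $-\Delta p_\infty=\lambda$ near $K$. Statement \eqref{eq:ptrace} is an analogue of Brezis' theorem on right derivatives of gradient flows \cite{Br}. Statement \eqref{eq:window} depends on the rates.

\subsection{Optimality}

\begin{theorem}\label{thm:opt}
Let $K=\emptyset$ and $\rho_m^0=\rho^0$. The following holds for every $n\ge1$ and $T>0$.
\begin{itemize}
\item[(a)] Let $\rho^0=\chi_{B_1}$, $\lambda=0$ and $t\in(0,T]$. Then $\rho_\infty(t)-\rho_m(t)\ge h_m/2$ in $B_1$ for large $m$. If instead $\lambda=\chi_{\{t>t_0\}}$ with $0<t_0<T$, then \eqref{eq:window} fails whenever $\tau_m/h_m$ is bounded.
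\item[(b)] Let $\rho^0=e^{-T/2}\chi_{B_2}$. There are coefficients $\lambda_m$, with $|\lambda_m|\le1$ and bounded in $L^\infty(0,T;BV(\RR^n))$, such that the solutions of \eqref{eq:1} and \eqref{eq:hs} with $\lambda=\lambda_m$ satisfy, for large $m$,
$$\sup_{t\le T}\|\rho_m(t)-\rho_\infty(t)\|_1\ge c\sqrt{\frac{\log m}m}.$$
\item[(c)] For each $\theta\in(0,1/4]$, statement (b) holds with $\lambda_m$ also bounded in $BV(Q_T)$, and with the lower bound $c\,m^{-1/2-\theta}$.
\end{itemize}
\end{theorem}

If $K\ne\emptyset$, the same examples can be placed so far from $K$ that they do not interact with the injected mass before time $T$.

By (a), the rate in \eqref{eq:H} cannot be improved, even against a single test function. In (b) and (c) the coefficient depends on $m$. Thus (b) says that \eqref{eq:L} is optimal as an estimate with the stated dependence of the constant; particular data may converge faster. By (c), the exponent $1/2$ remains optimal when $\lambda$ is also $BV$ in time. We do not know whether the logarithm is needed in that smaller class.

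\section{A stability estimate}\label{sec:stab}

In this section $D$ is any bounded open set with smooth boundary.

\subsection{The dual equation}
Let $a>0$ be smooth on $\overline D\times[0,T]$, let $\phi_0\in C_c^\infty(D)$, and let $\phi$ solve
\begin{equation}\label{eq:dual}
\pa_t\phi=a\Delta\phi\ \text{ in }D\times(0,T),\qquad\phi=0\ \text{ on }\pa D,\qquad\phi(0)=\phi_0 .
\end{equation}
The function $\phi$ is smooth up to the boundary. The maximum principle gives $\|\phi(t)\|_\infty\le\|\phi_0\|_\infty$, and $\phi\ge0$ if $\phi_0\ge0$. Multiplying by $\Delta\phi$ gives
\begin{equation}\label{eq:energy}
\frac12\|\na\phi(t)\|_2^2+\int_0^t\!\!\int_Da|\Delta\phi|^2=\frac12\|\na\phi_0\|_2^2 .
\end{equation}

\begin{lemma}\label{lem:key}
For every such $a$ and every $T$,
$$\int_0^T\!\!\int_Da|\Delta\phi|\,dx\,dt\le\|1\|_{-1}\,\|\na\phi_0\|_2 .$$
\end{lemma}

\begin{proof}
Let $w\in H^1(0,T;L^2)\cap L^2(0,T;H^2\cap H_0^1)$ solve
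$$\pa_tw=a(\Delta w+1),\qquad w(0)=0,$$
and set $M=\Delta w+1$. The maximum principle gives $w\ge0$. Furthermore
\begin{equation}\label{eq:M}
\int_0^T\!\!\int_DaM^2=\int_0^T\!\!\int_D\pa_tw\,(\Delta w+1)=\int_Dw(T)-\frac12\|\na w(T)\|_2^2\le\frac12\|1\|_{-1}^2 .
\end{equation}

The function $\mu=\Delta\phi$ solves $\pa_t\mu=\Delta(a\mu)$, and $a\mu=\pa_t\phi$ vanishes on $\pa D$. Let $N_k(s)=(s^2+k^{-2})^{1/2}-k^{-1}$. By convexity, $N_k'(a\mu)\,\pa_t\mu\le\Delta N_k(a\mu)$. We multiply by $w$ and integrate by parts twice. There are no boundary terms, because $w$ and $N_k(a\mu)$ both vanish on $\pa D$. Letting $k\to\infty$ yields
$$\int_Dw\,\pa_t|\mu|\le\int_Da|\mu|\Delta w=\int_Da|\mu|(M-1).$$
Since $\pa_tw=aM$, it follows that
\begin{equation}\label{eq:kato}
\frac d{dt}\int_Dw|\mu|\le2\int_Da|\mu|M-\int_Da|\mu| .
\end{equation}
We integrate in time, using $w(0)=0$ and $w(T)\ge0$:
$$\iint a|\mu|\le2\iint a|\mu|M\le2\Big(\iint a\mu^2\Big)^{1/2}\Big(\iint aM^2\Big)^{1/2}.$$
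The result follows from \eqref{eq:energy} and \eqref{eq:M}.
\end{proof}

\subsection{Comparing two constitutive laws}
Fix $t\in(0,T]$. Let $r$ be a function on $D\times[0,t]$ with $|r|\le L$. Let $v\in L^2(0,t;H^1_0(D))$, $g\in L^1(D\times(0,t))$ and $G\in L^1(0,t;H^{-1}(D))$. We write $\pa_tr=\Delta v+g+G$ if
\begin{equation}\label{eq:weak}
\int_Dr(t)\phi(t)-\int_Dr(0)\phi(0)=\int_0^t\!\!\int_D(r\,\pa_t\phi+v\Delta\phi+g\phi)+\int_0^t\langle G,\phi\rangle
\end{equation}
for all smooth $\phi$ vanishing on $\pa D$. We write $\pa_tr\le\Delta v+g+G$ if \eqref{eq:weak} holds with $\le$ for all such $\phi\ge0$.

\begin{proposition}\label{prop:stab}
Assume that $\pa_tr=\Delta v+g+G$ and that, for some $\eps,\delta>0$,
\begin{equation}\label{eq:sign}
r\ge-\eps\ \text{ a.e. in }\{v>\delta\},\qquad r\le\eps\ \text{ a.e. in }\{v<-\delta\}.
\end{equation}
Then, for every $\phi_0\in C_c^\infty(D)$,
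\begin{align*}
\int_Dr(t)\phi_0\le{}&\min\big\{\|r(0)\|_1\|\phi_0\|_\infty,\ \|r(0)\|_{-1}\|\na\phi_0\|_2\big\}+\|\phi_0\|_\infty\int_0^t\|g\|_1\\
&+\|\na\phi_0\|_2\Big(\int_0^t\|G\|_{-1}+C(\eps+\sqrt\delta)\Big),
\end{align*}
where $C$ depends only on $D$, $T$ and $L$. If only $\pa_tr\le\Delta v+g+G$, the same holds for $\phi_0\ge0$.
\end{proposition}

\begin{proof}
Define
$$(\sigma,a)=\Big(2\eps\,\sgn v,\ \frac v{r+2\eps\,\sgn v}\Big)\ \text{ in }\{|v|>\delta\},\qquad(\sigma,a)=(0,\delta)\ \text{ in }\{|v|\le\delta\}.$$
By \eqref{eq:sign}, we have $\delta/(L+2\eps)\le a\le|v|/\eps$ in $\{|v|>\delta\}$. Hence $a\in L^2$ and $a\ge a_0$ for some constant $a_0>0$. Moreover
$$v=a(r+\sigma)+e,\qquad e=(v-\delta r)\chi_{\{|v|\le\delta\}},\qquad e^2/a\le(1+L)^2\delta .$$
Choose smooth $a_k\ge a_0$ converging to $a$ in $L^2$ and almost everywhere. Let $\phi$ solve $\pa_t\phi+a_k\Delta\phi=0$ in $D\times(0,t)$, with $\phi=0$ on $\pa D$ and $\phi(t)=\phi_0$. This is \eqref{eq:dual} with time reversed. We use $\phi$ in \eqref{eq:weak}, noting that
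$$r\,\pa_t\phi+v\Delta\phi=a_k\sigma\Delta\phi+\big(e+(a-a_k)(r+\sigma)\big)\Delta\phi .$$
By Lemma \ref{lem:key}, the integral of the first term is at most $2\eps\|1\|_{-1}\|\na\phi_0\|_2$. By \eqref{eq:energy}, the integral of the second is at most
$$\|\na\phi_0\|_2\,\Big\|\frac{e+(a-a_k)(r+\sigma)}{\sqrt{a_k}}\Big\|_{L^2(D\times(0,t))}.$$
As $k\to\infty$ the last norm tends to $\|e/\sqrt a\|_{L^2}\le(1+L)\sqrt{\delta T|D|}$. The remaining terms of \eqref{eq:weak} are estimated with $\|\phi(s)\|_\infty\le\|\phi_0\|_\infty$ and $\|\na\phi(s)\|_2\le\|\na\phi_0\|_2$. If $\phi_0\ge0$ then $\phi\ge0$, which gives the last statement.
\end{proof}

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

\subsection{Solutions of \eqref{eq:1}}
We use the following standard facts about the porous medium equation \cite{Vaz}. Problem \eqref{eq:1} has a unique bounded weak solution, with $\rho_m\in C([0,T];L^1)$ and $u_m\in L^2(0,T;H^1)$, and the comparison principle holds. The chain rule of \cite[Lemma 1.5]{AL} applies, and gives the identity \eqref{eq:chain} below. Finally, if $\pa_t\rho=\Delta\rho^m+g$ and $\pa_t\tilde\rho=\Delta\tilde\rho^m+\tilde g$ in an open set, then Kato's inequality \cite{Ca,Ig} holds there:
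\begin{equation}\label{eq:Kato}
\pa_t|\rho-\tilde\rho|\le\Delta|\rho^m-\tilde\rho^m|+|g-\tilde g| .
\end{equation}

We extend $f$ to a Lipschitz function on $\overline\Omega\times[0,T]$ with values in $[\Lambda^{-1},\Lambda]$, in such a way that $t\mapsto f(t)$ is continuous in $H^1(D)$. To do so, it suffices to average any Lipschitz extension with these bounds over the balls $B_{d(x)/2}(x)$. If $K=\emptyset$ we take $f=1$.

\subsection{A priori bounds}

\begin{lemma}\label{lem:basic}
There are $R$, $C$ and a neighborhood $U$ of $K$ such that $\rho_m=0$ outside $B_{R-1}$ and
\begin{equation}\label{eq:bounds}
u_m\le C,\quad\rho_m\le1+\frac Cm,\quad|u_m(1-\rho_m)|\le\frac Cm\ \text{ in }Q_T,\qquad|\rho_m-1|\le\frac Cm\ \text{ in }U\cap\Omega .
\end{equation}
\end{lemma}

\begin{proof}
The pressure solves
\begin{equation}\label{eq:p}
\pa_tp=(m-1)p(\Delta p+\lambda)+|\na p|^2 .
\end{equation}
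The function $\Lambda\big((R_0^2+2)e^{4\Lambda t}-|x|^2\big)_+$ is a supersolution. It is at least $2\Lambda$ in $B_{R_0}$, so it dominates the initial and boundary data. This bounds the support and $u_m$, and the next two inequalities follow.

Let $\underline u=\Lambda^{-2}(1-d/d_1)_+^2$. If $d_1\le d_0$ is small, then $\Delta\underline u\ge\Lambda$ in $\{0<d<d_1\}$. Hence $\underline u^{1/m}$ is a stationary subsolution of \eqref{eq:1} lying below the data. So $u_m\ge\Lambda^{-2}/4$ in $\{0<d<d_1/2\}$, which gives the last inequality.
\end{proof}

Fix $\zeta\in C_c^\infty(U)$ and $\ell_0\in(0,1/4)$ with $0\le\zeta\le1$ and $\zeta=1$ in $\{d\le2\ell_0\}$. If $K=\emptyset$ we take $\zeta=0$. Set $F=\zeta f$ and $F_m=\zeta f^{m/(m-1)}$, so that $\|F_m-F\|_{W^{1,\infty}}\le C/m$. Define
$$\mathcal E_t(v)=\int_D\na v\cdot\na(v-F(t))-\lambda(t)(v-F(t))\,dx .$$
We write $\rho^z=\rho(\cdot+z)$ for translations in space and, for $0<\ell\le\ell_0$,
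$$\omega(\ell)=\ell+\sup_{|z|\le\ell}\int_D(1-\zeta)\Big(|(\rho^0)^z-\rho^0|+\int_0^T|\lambda^z-\lambda|\,dt\Big)dx .$$
Then $\omega(\ell)\to0$ as $\ell\to0$. In case (b) of the theorem, $\omega(\ell)\le C\ell$.

\begin{lemma}\label{lem:est}
The function $u_m$ is bounded in $L^2(0,T;H^1(D))$. For $0\le s<t\le T$ and $|z|\le\ell\le\ell_0$,
\begin{gather}
\Big|\int_s^t\mathcal E_\tau(u_m(\tau))\,d\tau\Big|\le\frac Cm,\label{eq:Em}\\
\int_D(1-\zeta)|\rho_m^z(t)-\rho_m(t)|\le C\big(\omega(\ell)+\|\rho_m^0-\rho^0\|_1\big).\label{eq:transl}
\end{gather}
\end{lemma}

\begin{proof}
Testing \eqref{eq:1} with $u_m-F_m$ gives
\begin{multline}\label{eq:chain}
\int_s^t\!\!\int_D\na u_m\cdot\na(u_m-F_m)-\lambda\rho_m(u_m-F_m)\\
=\Big[\int_D(\rho_m-1)F_m-\frac{\rho_m^{m+1}}{m+1}\Big]_s^t-\int_s^t\!\!\int_D(\rho_m-1)\pa_tF_m .
\end{multline}
The right hand side is $O(1/m)$ by \eqref{eq:bounds}, so $\na u_m$ is bounded in $L^2$. Using \eqref{eq:bounds} again, we can replace $\rho_m(u_m-F_m)$ by $u_m-F$, and $\na F_m$ by $\na F$, at the cost of $O(1/m)$. This proves \eqref{eq:Em}.

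Next we apply \eqref{eq:Kato} to $\rho_m^z$ and $\rho_m$ in $\{d>\ell_0\}$, and test with $1-\zeta$. The diffusion term contributes at most $\iint|\Delta\zeta|\,|u_m^z-u_m|\le C|z|$. The source terms differ by at most $\Lambda|\rho_m^z-\rho_m|+\rho_m|\lambda^z-\lambda|$. Gronwall's lemma gives \eqref{eq:transl}.
\end{proof}

\subsection{Passing to the limit}
By Lemma \ref{lem:est}, $\pa_t\rho_m$ is bounded in $L^2(0,T;H^{-1}(D))$. Together with \eqref{eq:transl} and \eqref{eq:bounds}, this shows that a subsequence of $\rho_m$ converges in $C([0,T];L^1(D))$ to some $\rho_\infty$. We may also assume that $u_m\rightharpoonup p_\infty$ in $L^2(0,T;H^1(D))$. By \eqref{eq:bounds}, the pair $(\rho_\infty,p_\infty)$ is a weak solution, $p_\infty$ is bounded, and $\rho_\infty=1$ in $U\cap\Omega$. Moreover $\rho_\infty$ satisfies \eqref{eq:transl} with right hand side $C\omega(\ell)$.

To prove uniqueness, let $r$ and $v$ be the differences of the densities and of the pressures of two weak solutions. We work in a domain $B_{R'}\setminus K$ containing both supports. Then $\pa_tr=\Delta v+\lambda r$ and $rv\ge0$, so \eqref{eq:sign} holds for all $\eps,\delta>0$. Letting $\eps,\delta\to0$ in Proposition \ref{prop:stab} gives $\|r(t)\|_1\le\Lambda\int_0^t\|r\|_1$. Hence $r=0$, then $\Delta v=0$, and so $v=0$. In particular the whole family converges.

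The proof of the next lemma uses an argument from \cite{MRS}.

\begin{lemma}\label{lem:E}
For almost every $t$ we have $\mathcal E_t(p_\infty(t))=0$. In particular $p_\infty\in L^\infty(0,T;H^1(D))$.
\end{lemma}

\begin{proof}
For almost every $t\in(0,T)$, we have $p_\infty(t)\in E_t$, and $\rho_\infty$ is differentiable in $H^{-1}(D)$ at $t$, with derivative $\Delta p_\infty(t)+\lambda(t)\rho_\infty(t)$. For such $t$, the function
$$s\mapsto\int_D\rho_\infty(s)\,(p_\infty(t)-F(t))=\int_D\rho_\infty(s)\,p_\infty(t)-\int_DF(t)$$
is maximal at $s=t$. Since $p_\infty(t)-F(t)\in H^1_0(D)$, it is differentiable there. Its derivative equals $-\mathcal E_t(p_\infty(t))$, because $\rho_\infty(p_\infty-F)=p_\infty-F$.
\end{proof}

By \eqref{eq:Em}, weak convergence and Lemma \ref{lem:E},
$$\lim_{m\to\infty}\iint|\na u_m|^2=\iint\na p_\infty\cdot\na F+\lambda(p_\infty-F)=\iint|\na p_\infty|^2 .$$
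Hence $\na u_m\to\na p_\infty$ in $L^2$. Poincar\'e's inequality for $(u_m-F_m)-(p_\infty-F)$ then gives convergence in $L^2(0,T;H^1(D))$.

\subsection{The rates}
The functions $u_m$ and $p_\infty$ have different boundary values. We correct this by a multiplicative factor, which does not change the set $\{p_\infty>0\}$. Let $\kappa=f^{1/(m-1)}$, so that $\|\kappa-1\|_{W^{1,\infty}(D)}\le C/m$, and set
$$r=\rho_m-\rho_\infty,\qquad v=u_m-\kappa p_\infty\in L^2(0,T;H_0^1(D)),\qquad G_0=\Delta\big((\kappa-1)p_\infty\big).$$
Then
\begin{equation}\label{eq:r}
\pa_tr=\Delta v+\lambda r+G_0,\qquad\int_0^T\|G_0\|_{-1}\le\frac Cm .
\end{equation}
If $v>m^{-2}$, then $u_m>m^{-2}$, so $\rho_m>e^{-2h_m}$ and $r\ge-2h_m$. If $v<0$, then $p_\infty>0$, so $\rho_\infty=1$ and $r\le C/m$. Thus \eqref{eq:sign} holds with
\begin{equation}\label{eq:ed}
\eps=Ch_m,\qquad\delta=m^{-2}.
\end{equation}

\begin{proof}[Proof of (a)]
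By the H\"older and Sobolev inequalities, multiplication by $\lambda(t)$ is bounded on $H_0^1(D)$, and hence on $H^{-1}(D)$. Its norm is at most $k(t)=\Lambda+C\|\na\lambda(t)\|_q$, and $k\in L^1(0,T)$. Proposition \ref{prop:stab}, with $g=0$ and $G=G_0+\lambda r$, gives
$$\|r(t)\|_{-1}\le\|r(0)\|_{-1}+Ch_m+\int_0^tk(s)\|r(s)\|_{-1}\,ds .$$
Gronwall's lemma yields the bound on $r$. Integrating \eqref{eq:r} in time, we get
\begin{equation}\label{eq:W}
\Delta\int_0^tv\,ds=r(t)-r(0)-\int_0^t(\lambda r+G_0)\,ds .
\end{equation}
This bounds $\int_0^tv\,ds$ in $H_0^1(D)$. Since $u_m-p_\infty=v+(\kappa-1)p_\infty$, estimate \eqref{eq:H} follows.
\end{proof}

\begin{proof}[Proof of (b)]
Let $\varrho_\ell$ be an even mollifier supported in $B_\ell$, with $\ell\le\ell_0$. Let $\tilde r=(1-\zeta)r(t)$, extended by zero. By \eqref{eq:bounds} and \eqref{eq:transl},
$$\|r(t)\|_1\le\frac Cm+\|\tilde r\|_1\le\frac Cm+C\big(\omega(\ell)+\|r(0)\|_1\big)+\|\varrho_\ell*\tilde r\|_1 .$$
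The last term equals $\int_Dr(t)\phi_0$, where
$$\phi_0=(1-\zeta)\,\varrho_\ell*\sgn(\varrho_\ell*\tilde r)\in C_c^\infty(D),\qquad|\phi_0|\le1,\qquad\|\na\phi_0\|_2\le C/\ell .$$
Proposition \ref{prop:stab}, now with $g=\lambda r$ and $G=G_0$, gives
$$\|r(t)\|_1\le C\Big(\|r(0)\|_1+\omega(\ell)+\frac{h_m}\ell\Big)+\Lambda\int_0^t\|r(s)\|_1\,ds .$$
We choose $\ell=\ell_0\sqrt{h_m}$ and apply Gronwall's lemma. The bound on the pressure follows from \eqref{eq:W}, because the inverse of the Dirichlet Laplacian maps both $L^1(D)$ and $H^{-1}(D)$ boundedly into $L^1(D)$.
\end{proof}

\section{Proof of Theorem \ref{thm:obs}}\label{sec:pres}

We write $(\rho,p)=(\rho_\infty,p_\infty)$, $F_0=F(t_0)$ and $\Av_\tau=\frac1\tau\int_{t_0}^{t_0+\tau}(\cdot)\,dt$. The set $E_{t_0}$ is closed and convex, contains $F_0$, and lies in $F_0+H_0^1(D)$. So \eqref{eq:obs} has a unique solution $p^*$, and
\begin{equation}\label{eq:VI}
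\int_D\na p^*\cdot\na(v-p^*)-\lambda^+(v-p^*)\ge0\qquad\text{for all }v\in E_{t_0}.
\end{equation}

\begin{proof}[Proof of \eqref{eq:ptrace}]
As in \cite{GKM}, we test the density equation with a function that does not depend on time, here $p^*-F_0$:
$$\int_{t_0}^{t_0+\tau}\!\!\int_D\na p\cdot\na(p^*-F_0)-\lambda\rho\,(p^*-F_0)=\int_D\big(1-\rho(t_0+\tau)\big)p^*\ge0 .$$
Since $\rho\in C([0,T];L^1)$ and $(1-\rho(t_0))p^*=0$, we have $\Av_\tau\int_D(1-\rho)p^*\to0$. Therefore
$$\Av_\tau\int_D\na p\cdot\na(p^*-F_0)-\lambda(p^*-F_0)\ge o(1).$$
We subtract this from the identity of Lemma \ref{lem:E}. With $z=(p-F)-(p^*-F_0)$, which is bounded in $H_0^1(D)$, we obtain
$$\Av_\tau\int_D\na p\cdot\na z-\lambda z\le o(1).$$
By \eqref{eq:trace} and the continuity of $F$ in $H^1$, we may replace $\lambda$ by $\lambda^+$, and then $z$ by $p-p^*$. Setting $\bar p_\tau=\Av_\tau p$, we find
\begin{equation}\label{eq:almost}
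\Av_\tau\|\na(p-p^*)\|_2^2+\int_D\na p^*\cdot\na(\bar p_\tau-p^*)-\lambda^+(\bar p_\tau-p^*)\le o(1).
\end{equation}
The functions $\bar p_\tau$ are nonnegative and bounded in $H^1(D)$, their boundary values converge to $f(t_0)$, and
$$\int_D\bar p_\tau\,(1-\rho(t_0))=\Av_\tau\int_Dp\,(\rho-\rho(t_0))\to0 .$$
So every weak limit point of $\bar p_\tau$ belongs to $E_{t_0}$. By \eqref{eq:VI}, the integral in \eqref{eq:almost} has a nonnegative lower limit. Hence $\Av_\tau\|\na(p-p^*)\|_2^2\to0$, and Poincar\'e's inequality for $z$ completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:window}]
Write $\Av=\Av_{\tau_m}$. Since $m\tau_m\to\infty$, \eqref{eq:Em} gives
\begin{equation}\label{eq:avE}
\Av\|\na u_m\|_2^2=\Av\int_D\na u_m\cdot\na F+\lambda(u_m-F)+o(1).
\end{equation}
In particular the left hand side is bounded. By Theorem \ref{thm:rate},
$$\|\Av u_m-\Av p\|_1\le Ce_m/\tau_m\to0 .$$
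Together with \eqref{eq:ptrace}, this shows that $\Av u_m\rightharpoonup p^*$ in $H^1(D)$. Now we use \eqref{eq:trace}, the continuity of $F$, and the fact that $u_m-F_m\in H_0^1(D)$. They imply that the right hand side of \eqref{eq:avE} converges to
$$\int_D\na p^*\cdot\na F_0+\lambda^+(p^*-F_0).$$
Averaging the identity of Lemma \ref{lem:E} and using \eqref{eq:ptrace}, we see that this number equals $\|\na p^*\|_2^2$. Consequently
$$\Av\|\na(u_m-p^*)\|_2^2=\Av\|\na u_m\|_2^2-2\int_D\na(\Av u_m)\cdot\na p^*+\|\na p^*\|_2^2\to0 .$$
We conclude by Poincar\'e's inequality as before.
\end{proof}

\section{Proof of Theorem \ref{thm:opt}}\label{sec:opt}

Throughout this section $m$ is large and $h=h_m$, so that $e^{mh}=m$.

\subsection{Proof of (a)}
When $\lambda=0$ the limit solution is $(\chi_{B_1},0)$. The Barenblatt-type function
$$\frac1{1+mt}\Big(3(1+mt)^{4/m}-|x|^2\Big)_+$$
is a supersolution of \eqref{eq:p} and dominates $p_m(0)$. Hence $p_m(t)\le C/(mt)$. For fixed $t>0$ this gives $\rho_m(t)\le(C/mt)^{1/(m-1)}\le1-h/2$.

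Now let $\lambda=\chi_{\{t>t_0\}}$. Then $p^*=(1-|x|^2)_+/2n$. Comparison with spatially constant solutions gives
$$u_m(t_0+s)\le Ce^{ms}/m\le Cm^{-1/2}\qquad\text{for }0\le s\le h/2 .$$
If $\tau_m/h$ is bounded, these times fill a fixed fraction of $(t_0,t_0+\tau_m)$. So \eqref{eq:window} fails.

\subsection{The coefficient in (b) and (c)}
We let a saturated ball recede through thin annuli, and we alternate slow and fast pulses of growth. A slow pulse gives $\rho_m$ time to relax to a level below $1$. At the following fast pulse, $\rho_\infty$ expels a mass of order $h$ into the newest annulus, while $\rho_m$ expels much less. This discrepancy then stays in the annulus.

For (b) we take $\theta=1/4$, $\gamma=1$ and $\ell=\sqrt h$. For (c) we take $\gamma=\ell=m^{\theta-1/2}$. In both cases
\begin{equation}\label{eq:par}
\sqrt h\le\ell\le\gamma\le1,\qquad\ell\to0,\qquad m\gamma\ell\ge m^{2\theta}.
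\end{equation}
Set
$$J=\frac{100h}\ell,\qquad\eta=\frac{\theta\ell}{800n},\qquad N=\Big\lfloor\frac{\min(1,T/220)}\ell\Big\rfloor,\qquad\alpha_j=2-j\ell,\qquad S_j=B_{\alpha_{j-1}}\setminus B_{\alpha_j}.$$
Note that $h=o(J)$, $J\le100\ell$, and $1\le\alpha_j\le2$ for $0\le j\le N$. We will prove that
\begin{equation}\label{eq:goal}
\sup_{t\le T}\|\rho_m(t)-\rho_\infty(t)\|_1\ge cJ,
\end{equation}
which gives both lower bounds.

We take $\lambda=\chi_{B_2}$ for $t<T/2-4h$. Then come the stages $j=1,\dots,N$, and afterwards $\lambda=0$. In stage $j$ we first take $\lambda=-\chi_{S_j}$ for a time $J$. We then apply the \emph{pulse} $\lambda=\Gamma(s)\chi_{B_{\alpha_{j-1}}}$, where $s$ is the time since the pulse began:
\begin{itemize}
\item for odd $j$, $\Gamma=\gamma$ for a time $4h/\gamma$, then $\Gamma=0$ for a time $\ell$, then $\Gamma=-\gamma$ for a time $4h/\gamma$;
\item for even $j$, $\Gamma=\gamma$ for a time $(4+\theta)h/\gamma$, then $\Gamma=-\gamma$ for a time $4h/\gamma$.
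\end{itemize}
A stage lasts at most $110\ell$, so all stages end before time $T$. Clearly $|\lambda|\le1$, and $\lambda(t)$ is bounded in $BV(\RR^n)$. The total variation of $\lambda$ in time is at most $C+CN(\ell+\gamma)$, which is bounded in case (c). During a pulse we write
$$I(s)=\int_0^s\Gamma\in[0,5h],\qquad\beta(s)=e^{-4h-J+I(s)}=1-J+o(J).$$

\subsection{The limit solution}
The limit solution is explicit. At the start of stage $j$ we have $\rho_\infty=e^{-4h}$ in $B_{\alpha_{j-1}}$. When the pulse begins, $\rho_\infty=\beta(0)$ in $S_j$.

We have $p_\infty=0$ and $\pa_t\rho_\infty=\lambda\rho_\infty$ at all times, except for $4h/\gamma<s<(4+\theta)h/\gamma$ in the even pulses. During that interval $\rho_\infty=1$ in a ball $B_{X(s)}$, $\rho_\infty=\beta(s)$ in the rest of $B_{\alpha_{j-1}}$, and
$$p_\infty=\frac\gamma{2n}(X^2-|x|^2)_+,\qquad(1-\beta)X'=\frac{\gamma X}n,\qquad X(4h/\gamma)=\alpha_j .$$
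Since $\gamma/(2nJ)\le X'\le4\gamma/J$, the radius $X$ increases by at least $4\eta$ and by at most $\ell/100$. The rest of the pulse multiplies the density in $B_{\alpha_{j-1}}$ by $e^{-4h}$, and later stages do not affect $S_j$.

These formulas define a weak solution, which is the limit solution by uniqueness. In particular
\begin{equation}\label{eq:HSfinal}
\rho_\infty(T)=e^{-4h}\quad\text{in }\mathcal A:=\bigcup_{j\text{ even}}\big(B_{\alpha_j+4\eta}\setminus B_{\alpha_j+2\eta}\big).
\end{equation}

\subsection{An approximate supersolution}
We construct $(\bar\rho,\bar u)$, with $\bar\rho(0)=\rho^0$, such that
\begin{equation}\label{eq:super}
\pa_t\bar\rho\ge\Delta\bar u+\lambda\bar\rho,\qquad|\bar\rho^m-\bar u|\le m^{-4}.
\end{equation}
Outside the pulses we set $\bar u=0$ and $\pa_t\bar\rho=\lambda\bar\rho$. During the $j$th pulse we leave $\bar\rho$ unchanged outside $B_{\alpha_{j-1}}$, and we set
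$$\bar u=A(Y^2-|x|^2)_+,\qquad
\bar\rho=\begin{cases}\big(A(Y^2-|x|^2+m^{-5})\big)^{1/m}&\text{in }B_Y,\\ \beta&\text{in }B_{\alpha_{j-1}}\setminus B_Y.\end{cases}$$
Here $A(s)$ and $Y(s)$ solve
$$A'=mA(\Gamma-A),\quad Y'=\frac{8A}J,\quad Y(0)=\alpha_j+\eta,\quad A(0)=A_0:=\begin{cases}m^{-3}&j\text{ odd},\\ m^{\theta/2-5}/\ell&j\text{ even}.\end{cases}$$
Explicitly,
$$A=\frac{A_0e^{mI}}Z,\qquad Y=Y(0)+\frac{8\log Z}{mJ},\qquad Z(s)=1+A_0\,m\int_0^se^{mI}.$$
We denote by $A_1$ the value of $A$ at the end of the pulse.

For odd $j$, the integral $m\int e^{mI}$ over the whole pulse lies between $m^5\ell$ and $m^5\ell+2m^4/\gamma$. Hence
$$Z\le m^3,\qquad Y-Y(0)\le\frac{24h}J<\frac\ell4,\qquad A_1\le\frac1{m^5\ell}.$$
For even $j$, the same integral is at most $2m^{4+\theta}/\gamma$. By \eqref{eq:par},
$$Z\le1+2m^{-\theta/2},\qquad Y-Y(0)=o(\ell)\le\eta,\qquad A_1\le A_0m^\theta .$$
Since $\ell\ge m^{-1/2}$ and $\theta\le1/4$, in both cases we have
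\begin{equation}\label{eq:A}
Y<\alpha_{j-1},\qquad m^{-6}\le A\le m,\qquad A_1\le m^{-33/8}.
\end{equation}
It follows that $e^{-11h}\le\bar\rho\le e^{2h}$ in $B_Y$.

By \eqref{eq:A}, $\bar\rho^m\le m^{-4}$ everywhere at the end of each pulse, and therefore at all times outside the pulses. During a pulse, $\bar\rho^m\le m^{-4}$ outside $B_Y$, and $\bar\rho^m-\bar u=Am^{-5}\le m^{-4}$ in $B_Y$. This proves the second inequality in \eqref{eq:super}.

For the first inequality there are three things to check.

\emph{Inside $B_Y$.} Since $Y'\ge0$ and $\bar\rho\le2$,
$$\pa_t\bar\rho\ge\frac{A'}{mA}\bar\rho=\lambda\bar\rho-A\bar\rho\ge\lambda\bar\rho-2nA=\lambda\bar\rho+\Delta\bar u .$$
Outside $\overline{B_Y}$ the equation holds exactly.

\emph{On $\pa B_Y$.} The jump of $\bar\rho$ is at least $e^{-11h}-\beta\ge J/2$. Its product with $Y'$ is therefore at least $4A\ge2AY=|\na\bar u|$.

\emph{At the start of a pulse.} We must check that $\bar\rho$ jumps upward. In $S_j$ the old value is at most $e^{-4h-J}=\beta(0)$, and the new value is at least $\beta(0)$. In $B_{\alpha_j}$ the new value of $\bar\rho^m$ is at least $A_0(\alpha_j^2-|x|^2+2\eta)$. For odd $j$ this exceeds $m^{-4}$, and hence the old value. For even $j$ the previous pulse was odd, so the old value is at most $(m^5\ell)^{-1}(\alpha_j^2-|x|^2+9\ell)$. This is smaller than the new one, because $A_0m^5\ell=m^{\theta/2}\to\infty$ while $\ell/\eta$ is constant.

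This proves \eqref{eq:super}. Finally, $Y\le\alpha_j+2\eta$ during the even pulses, so
\begin{equation}\label{eq:barfinal}
\bar\rho(T)=e^{-4h-J+\theta h}\quad\text{in }\mathcal A .
\end{equation}

\subsection{Conclusion}
Choose $\phi_0\in C_c^\infty(D)$, supported in $\mathcal A$, with $0\le\phi_0\le1$, $\int\phi_0\ge c$ and $|\na\phi_0|\le C/\ell$. By \eqref{eq:HSfinal} and \eqref{eq:barfinal},
$$\int_D(\rho_\infty-\bar\rho)(T)\,\phi_0\ge cJ .$$
Let $r=\rho_m-\bar\rho$ and $v=u_m-\bar u$. By \eqref{eq:super}, we have $\pa_tr\le\Delta v+\lambda r$, and \eqref{eq:sign} holds with $\delta=m^{-4}$ and every $\eps>0$. Proposition \ref{prop:stab} gives
$$\int_D(\rho_m-\bar\rho)(T)\,\phi_0\le\iint|\lambda|\,|\rho_m-\rho_\infty|+\iint|\lambda|\,|\rho_\infty-\bar\rho|+\frac C{m^2\ell}.$$
Before the first stage, $\rho_\infty=\bar\rho$. During the stages both functions equal $1+O(J)$ wherever $\lambda\ne0$, and the integral of $|\lambda|$ over all stages is at most $CN(J\ell+h)\le CJ$. So the second term is $O(J^2)$. The third term is $o(J)$. Combining the last two displays, we obtain
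$$cJ\le(1+T)\sup_{t\le T}\|\rho_m(t)-\rho_\infty(t)\|_1+o(J),$$
which is \eqref{eq:goal}. \qed

\appendix
\section{Equations with a drift}\label{app}

Let $K=\emptyset$ and $b\in L^\infty(0,T;W^{1,\infty}(\RR^n;\RR^n))$. We add the term $\div(\rho b)$ to the left hand sides of \eqref{eq:1} and \eqref{eq:hs}. With $b=-\na V$ this is the model of \cite{DDP}. The bounds on supports and pressures assumed below are standard for compactly supported data with bounded pressure; see \cite[Lemma 1.4]{DDP}.

\begin{proposition}\label{prop:drift}
Let $\lambda$ be as in Theorem \ref{thm:rate}(a). Let $\rho_m$ and $(\rho_\infty,p_\infty)$ be weak solutions of the two problems with drift, supported in $B_{R-1}$, with $\rho_m^m$ bounded uniformly in $m$. Then
$$\sup_{t\le T}\|\rho_m(t)-\rho_\infty(t)\|_{-1}\le C\Big(\frac{\log m}m+\|\rho_m^0-\rho^0\|_{-1}\Big).$$
\end{proposition}

When $\lambda=0$ and the initial data coincide, this gives the rate $\log m/m$ in the Wasserstein distance $W_1$, which is again optimal by Theorem \ref{thm:opt}(a). We do not treat $W_2$.

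\begin{proof}
We may cut off $b$ so that it is compactly supported in $D=B_R$. We first extend Lemma \ref{lem:key}, assuming that $a>0$ and $b$ are smooth. The constants will depend on $b$ only through its $L^\infty(0,T;W^{1,\infty})$ norm.

Given $\phi_0\in C_c^\infty(D)$, solve
$$\pa_t\mu=\Delta(a\mu)+\div(b\mu),\qquad\mu=0\text{ on }\pa D,\qquad\mu(0)=\Delta\phi_0,$$
and set $\phi=\Delta^{-1}\mu$, with Dirichlet conditions. Let $S=Db+Db^T-(\div b)\mathrm{Id}$. The identity
$$\Delta(b\cdot\na\phi)-\div(b\Delta\phi)=\div(S\na\phi)$$
shows that
$$\pa_t\phi=a\Delta\phi+b\cdot\na\phi-\psi,\qquad\psi=\Delta^{-1}\div(S\na\phi),\qquad\|\na\psi\|_2\le C\|\na\phi\|_2 .$$
We multiply by $\Delta\phi$ and use $\int\Delta\phi\;b\cdot\na\phi=-\frac12\int S\na\phi\cdot\na\phi$. Gronwall's lemma gives
$$\sup_t\|\na\phi(t)\|_2^2+\iint a\mu^2\le C\|\na\phi_0\|_2^2 .$$
Next let $w\ge0$ solve $\pa_tw=aM+b\cdot\na w$, where $M=\Delta w+1$, with zero initial and boundary data. Multiplying by $M$ gives
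$$\frac d{dt}\int_D\Big(\frac12|\na w|^2-w\Big)+\int_DaM^2\le C\big(1+\|\na w\|_2^2\big),$$
and hence $\iint aM^2\le C$. As in Lemma \ref{lem:key}, we have $\pa_t|\mu|\le\Delta(a|\mu|)+\div(b|\mu|)$. The drift terms cancel in $\frac d{dt}\int w|\mu|$, so \eqref{eq:kato} holds unchanged. Therefore $\iint a|\Delta\phi|\le C\|\na\phi_0\|_2$.

Now let $r=\rho_m-\rho_\infty$ and $v=\rho_m^m-p_\infty$. They satisfy $\pa_tr+\div(rb)=\Delta v+\lambda r$, and \eqref{eq:sign} holds with the values \eqref{eq:ed}. We repeat the proof of Proposition \ref{prop:stab} with the time reversal of the test function just constructed. We use the coefficients $a_k$ of that proof, and mollifications $b_k$ of $b$. Two new terms appear. The first is $\iint r(b-b_k)\cdot\na\phi$, which tends to zero. The second is
$$\iint r\psi\le C\|\na\phi_0\|_2\int_0^t\|r(s)\|_{-1}\,ds .$$
With $k(s)$ as in the proof of Theorem \ref{thm:rate}(a), we obtain
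$$\|r(t)\|_{-1}\le C\big(\|r(0)\|_{-1}+h_m\big)+C\int_0^t(1+k(s))\|r(s)\|_{-1}\,ds,$$
and Gronwall's lemma concludes the proof.
\end{proof}

\end{document}
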